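\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\e}{\varepsilon}
\newcommand{\w}{\widetilde}
\newcommand{\mc}{\mathcal C}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[Euler--Riesz equations]{A short proof of global existence and decay for the Euler--Riesz equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We give a short proof of the results of Choi, Jung, and Lee on global regular solutions to the Euler--Riesz equations with small density and dispersive initial velocity. Serre's projective change of variables sends the half-line of times to $[0,1)$ and turns the decay estimates into Sobolev bounds. A single energy identity yields these bounds and the uniqueness, both for the pressureless repulsive system and for the system with pressure and either sign of the interaction. The proof includes the local existence theory and requires less of the initial data.
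\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns global-in-time regular solutions to the Euler--Riesz equations
\begin{equation}\label{ER}
\begin{aligned}
&\pa_t\rho+\nabla\cdot(\rho u)=0,\qquad (x,t)\in\R^d\times\R_+,\\
&\pa_t(\rho u)+\nabla\cdot(\rho u\otimes u)+c_P\nabla\rho^\gamma=\lambda\rho\nabla\Lambda^{-\sigma}\rho
\end{aligned}
\end{equation}
for a density $\rho\ge0$ and a velocity $u$. Throughout, $\Lambda=(-\Delta)^{1/2}$, $c_P\in\{0,1\}$, $\gamma>1$, and
\[
d\ge1,\qquad 0<\sigma<\min\{d,2\}.
\]
The interaction is repulsive for $\lambda<0$ and attractive for $\lambda>0$.

The pressureless system arises as a mean-field limit of Newtonian particles \cite{Ser20}. Choi and Jeong \cite{CJ22} studied local well-posedness of \eqref{ER} and showed that singularities can form in finite time. Global regular solutions near a constant state are known in the presence of damping \cite{CJ23,CJLd}, and for irrotational flows in three dimensions \cite{CJLi}.

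A different mechanism for global existence is expansion. For the Euler equations, Serre \cite{Ser97} and Grassin and Serre \cite{GS97,G98} proved that a small density remains regular if the initial velocity spreads the particles out. This was extended to Poisson and Helmholtz couplings in \cite{BDDN21}, and to \eqref{ER} with pressure and $\sigma\ge1$ in \cite{DD22}. The force has order $1-\sigma$ in $\rho$, so it loses derivatives when $\sigma<1$. Choi, Jung, and Lee \cite{CJL} treated that range, as well as the pressureless repulsive system. They argue separately in four cases. Their proofs use decay estimates for Burgers' equation in fractional Sobolev norms, second-order commutator expansions, time-weighted interpolation, a nonlinear Gr\"onwall lemma, and, for attractive forces with $\sigma<1$, an iteration on the order of differentiation. Our purpose is to give one proof for all four cases that needs none of these.

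\subsection{Main results}
If $c_P=0$, set $m=2$ and $n=\sqrt\rho$. If $c_P=1$, set $m=\frac2{\gamma-1}$ and $n=m\sqrt\gamma\,\rho^{1/m}$, following \cite{MUK86}, and absorb a positive constant into $\lambda$. As in \cite{CJL}, we study \eqref{ER} in the form
\begin{equation}\label{ERn}
\begin{aligned}
&\pa_tn+u\cdot\nabla n+\frac1m\,n\nabla\cdot u=0,\\
&\pa_tu+u\cdot\nabla u+\frac{c_P}{2m}\nabla n^2=\lambda\nabla\Lambda^{-\sigma}n^m,
\end{aligned}
\qquad\quad (n,u)|_{t=0}=(n_0,u_0).
\end{equation}
We fix $s>\frac d2+1$ and put
\[
r=s+\frac\sigma2\quad\text{if }c_P=0,\qquad r=s\quad\text{if }c_P=1.
\]
Let $E^r$ be the space of continuous vector fields $z$ with $\nabla z\in L^\infty$ and $\nabla^2z\in H^{r-2}$. We make the following assumption $(\mathcal A)$, in which $K>0$ is arbitrary.
\begin{enumerate}
\item[($\mathcal A$1)] $v_0\in E^r$, and the eigenvalues of $\nabla v_0(x)$ stay at a positive distance from $(-\infty,0]$, uniformly in $x$.
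\item[($\mathcal A$2)] $n_0\ge0$ and $\|n_0\|_{H^s}+\|u_0-v_0\|_{H^r}\le K$.
\item[($\mathcal A$3)] $\e:=\|n_0\|_{L^2}+\|u_0-v_0\|_{L^2}$ is sufficiently small in terms of $K$, $v_0$, and the parameters.
\end{enumerate}
We denote by $v$ the solution of Burgers' equation $\pa_tv+v\cdot\nabla v=0$ with initial value $v_0$. Its global existence is part of the proof.

\subsubsection{Pressureless case}
\begin{theorem}\label{thm1}
Let $c_P=0$, $\lambda<0$, and $\mu=\min\{1,\frac{d-\sigma}2\}$. Under $(\mathcal A)$, the system \eqref{ERn} has a unique solution with
\[
n\in\mc(\R_+;H^s)\quad\text{and}\quad u-v\in\mc(\R_+;H^{s+\frac\sigma2}).
\]
Moreover, there is $C>0$ such that for all $t\ge0$,
\[
\begin{aligned}
\|n(t)\|_{\dot H^\ell}&\le C(1+t)^{\frac d2-\ell-\frac\sigma2-\mu},&&0\le\ell\le s,\\
\|(u-v)(t)\|_{\dot H^\ell}&\le C(1+t)^{\frac d2-\ell-\mu},&&0\le\ell\le s+\tfrac\sigma2.
\end{aligned}
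\]
\end{theorem}

This contains \cite[Theorem 1.1]{CJL}, which assumes in addition that $s>2$, that $v_0\in E^{s+1}$, and that $(n_0,u_0-v_0)$ is small in $H^s\times H^{s+\frac\sigma2}$.

\subsubsection{The case with pressure}
For $c_P=1$ we set
\[
\beta=\sigma-d(2-\gamma),\qquad
\mu=\begin{cases}
\min\{1,\frac{d(\gamma-1)}2\}&\text{if }\sigma\ge1,\\[1mm]
\min\{1,\frac{d(\gamma-1)}2,\frac{d-\sigma}2\}&\text{if }\sigma<1.
\end{cases}
\]

\begin{theorem}\label{thm2}
Let $c_P=1$, $\lambda\in\R$, $1<\gamma\le2$, and $\beta<\mu$. If $\sigma<1$ and $\lambda>0$, let $\beta\le0$. If $m$ is not an integer, let $s<m+\sigma-\frac12$. Under $(\mathcal A)$, the system \eqref{ERn} has a unique solution with $n,\,u-v\in\mc(\R_+;H^s)$. Moreover, there is $C>0$ such that
\[
\|n(t)\|_{\dot H^\ell}+\|(u-v)(t)\|_{\dot H^\ell}\le C(1+t)^{\frac d2-\ell-\mu}\qquad\text{for all }0\le\ell\le s\text{ and }t\ge0.
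\]
\end{theorem}

\begin{remark}
Let us compare this with \cite[Theorems 1.2--1.4]{CJL}. Since $\mu\le\frac dm$ and
\[
\mu-\beta=(m-2)\Big(\frac dm-\mu\Big)+(m-1)\mu-\sigma,
\]
the condition $\beta<\mu$ holds whenever $m\ge2$ and $\sigma<(m-1)\mu$.
\begin{enumerate}
\item[(i)] Theorem 1.4 there ($\sigma<1$, attractive) assumes $\gamma\le2-\frac\sigma d$. This means $\beta\le0$, and it gives $\mu=\min\{1,\frac{d(\gamma-1)}2\}$. So that theorem is covered.
\item[(ii)] Theorem 1.3 there ($\sigma<1$, repulsive) assumes $\gamma\le2$, and $\gamma<1+\frac{2(d-\sigma)}{d+\sigma}$ if $d\le2$. If $\beta>0$, then $\mu=\min\{1,\frac{d-\sigma}2\}$, and these assumptions give $\sigma<(m-1)\mu$. So that theorem is covered as well.
\item[(iii)] Theorem 1.2 there ($\sigma\ge1$) is printed without a restriction on $\gamma$, but its proof in \cite[Appendix A]{CJL} requires $\sigma<(m-1)\mu$. This implies $m>2$, so Theorem \ref{thm2} covers the whole range of that proof. The statement with no restriction on $\gamma$ is false; see Remark \ref{counter}.
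\end{enumerate}
\end{remark}

The proof has three ingredients. The first is the change of variables $(x,t)\mapsto(\frac x{1+t},\frac t{1+t})$, which Serre \cite{Ser97} used for the Euler equations. It accounts for the expansion exactly, so the transport terms need only be bounded and no damping has to be extracted from them.

The second is the weighted energy $\int n^{m-2}|\Lambda^{r-\sigma/2}n|^2dx$. We take it, together with the choice of $r$, from the repulsive cases of \cite{CJL}. We observe that it also handles the attractive case, with a negative sign, because the pressure energy dominates it. We derive the resulting identity for the difference of two solutions, so that it gives uniqueness too.

The third is the usual way of exploiting a tame estimate: we bound the highest norm without smallness, get smallness in $L^2$, and interpolate. This also avoids estimating $(u-v)\cdot\nabla v$ in $H^{s+\frac\sigma2}$, for which $v_0\in E^{s+1}$ would not suffice.

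\subsection{Organization of the paper}
Section \ref{sec2} collects commutator estimates and solves Burgers' equation. In Section \ref{sec3} we change variables, derive the a priori estimates and the local theory, and prove both theorems.

\section{Preliminaries}\label{sec2}

We write $J=(1-\Delta)^{1/2}$, $\|f\|_\ell=\|J^\ell f\|_{L^2}$, and $\la\cdot,\cdot\ra$ for the $L^2$ product. The space of smooth functions that are bounded with all their derivatives is denoted by $\cB$. We also set $\|f\|_*=\|f\|_0+\|f\|_{L^\infty}+\|\nabla f\|_{L^\infty}$. By Sobolev embedding and interpolation, there is $\theta\in(0,1)$ with
\begin{equation}\label{interp}
\|f\|_*\le C\|f\|_0^\theta\|f\|_s^{1-\theta}.
\end{equation}

We quote two classical inequalities. The first is the Kato--Ponce estimate \cite{KP88} (see also \cite{Li19}): for $\ell>0$, $f\in H^\ell\cap W^{1,\infty}$, and $g\in H^{\ell-1}\cap L^\infty$,
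\begin{equation}\label{KP}
\|[J^\ell,f]g\|_0\le C\big(\|\nabla f\|_{L^\infty}\|g\|_{\ell-1}+\|f\|_\ell\|g\|_{L^\infty}\big).
\end{equation}
The second states that for $0\le f\in H^\ell\cap L^\infty$, $\ell\ge0$, and $k\ge1$,
\begin{equation}\label{power}
\|f^k\|_\ell\le C\|f\|_{L^\infty}^{k-1}\|f\|_\ell\qquad\text{if $k$ is an integer or }\ell<k+\tfrac12.
\end{equation}
For integer $k$, which is all that Theorem \ref{thm1} needs, this is the standard product estimate. For other $k$, see \cite{Kat03} or the appendix of \cite{BDDN21}.

\begin{lemma}\label{comm}
\begin{enumerate}
\item[(i)] Let $G=e^{\delta\Delta}$ or $G=J^{-\alpha}$, where $\delta,\alpha\ge0$, and let $f$ be Lipschitz. Then, with $C$ depending only on $d$,
\[
\|[G\nabla,f]g\|_0+\|[G,f]\nabla g\|_0\le C\|\nabla f\|_{L^\infty}\|g\|_0.
\]
\item[(ii)] Let $\ell\ge0$, and let $\nabla f\in\cB$ or $f\in H^{s+\ell}$. Then, with $C_f$ depending only on bounds for $\nabla f$ in $\cB$ or for $\|f\|_{s+\ell}$,
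\[
\|[J^\ell,f]\nabla g\|_0+\|g\nabla f\|_\ell\le C_f\|g\|_\ell.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
For any Fourier multiplier $G$ we have
\begin{equation}\label{swap}
[G,f]\nabla g=[G\nabla,f]g-G(g\nabla f).
\end{equation}

(i) Let $p_\delta$ be the heat kernel, $\delta>0$. The operator $[e^{\delta\Delta}\nabla,f]$ has kernel $\nabla p_\delta(x-y)(f(y)-f(x))$, and $\int|x||\nabla p_\delta|\,dx=d$. So its norm on $L^2$ is at most $d\|\nabla f\|_{L^\infty}$. For $\alpha>0$, the operator $J^{-\alpha}$ is the average of $e^{\delta\Delta}$ against the probability measure $\Gamma(\frac\alpha2)^{-1}\delta^{\frac\alpha2-1}e^{-\delta}d\delta$, so the same bound holds for it. The case $G=\mathrm{Id}$ is trivial. Now use \eqref{swap}.

(ii) Let $\nabla f\in\cB$. Multiplication by $\nabla f$ is bounded on $H^\ell$, so by \eqref{swap} it suffices to estimate $[J^\ell\pa_i,f]g$ for Schwartz $g$. Let $k$ be the convolution kernel of $J^\ell\pa_i$. For a multi-index $\alpha\ne0$, convolution with $x^\alpha k$ has symbol $O(\la\xi\ra^\ell)$ and thus maps $H^\ell$ to $L^2$. If $|\alpha|=p$ is large, this symbol and all its derivatives are integrable, so $x^\alpha k\in L^1$. In
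\[
[J^\ell\pa_i,f]g(x)=\int k(x-y)\big(f(y)-f(x)\big)g(y)\,dy
\]
we expand $f(y)$ about $x$ by Taylor's formula. This gives multiples of $\pa^\alpha f\,((x^\alpha k)*g)$ with $1\le|\alpha|<p$, and a remainder bounded pointwise by $C\|\nabla^pf\|_{L^\infty}\sum_{|\alpha|=p}|x^\alpha k|*|g|$. Each term is at most $C_f\|g\|_\ell$ in $L^2$.

Let $f\in H^{s+\ell}$. We have
\[
\big|\la\xi\ra^\ell-\la\zeta\ra^\ell\big|\,|\zeta|+\la\xi\ra^\ell|\xi-\zeta|\le C\la\xi-\zeta\ra^{1+\ell}\la\zeta\ra^\ell,
\]
by the mean value theorem if $|\xi-\zeta|\le|\zeta|/2$ and by Peetre's inequality otherwise. Since $\|\la\cdot\ra^{1+\ell}\hat f\|_{L^1}\le C\|f\|_{s+\ell}$, Young's inequality on the Fourier side finishes the proof.
\end{proof}

We shall use these bounds with a mollifier. For $M=e^{\delta\Delta}J^\ell$ with $\ell>0$,
\[
[M,f]\nabla g=e^{\delta\Delta}[J^\ell,f]\nabla g+[e^{\delta\Delta},f]\nabla J^\ell g.
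\]
Hence \eqref{KP} and Lemma \ref{comm} give, uniformly in $\delta\ge0$,
\begin{equation}\label{KPM}
\|[M,f]\nabla g\|_0\le
\begin{cases}
C\big(\|\nabla f\|_{L^\infty}\|g\|_\ell+\|f\|_\ell\|\nabla g\|_{L^\infty}\big)&\text{if }f\in H^\ell\cap W^{1,\infty},\\
C_f\|g\|_\ell&\text{if }\nabla f\in\cB.
\end{cases}
\end{equation}

Finally, we record all that we need about Burgers' equation.

\begin{lemma}\label{burgers}
Assume $(\mathcal A1)$ and put $V_0(y)=v_0(y)-y$. The equation $\pa_\tau V+V\cdot\nabla V=0$ has a $\mc^1$ solution $V$ on $\R^d\times[0,1]$ with initial value $V_0$ and bounded gradient. It also has a smooth solution $\bar V$ such that $\nabla\bar V(\tau)$ is bounded in $\cB$ for $0\le\tau\le1$ and $V_0-\bar V(0)\in H^r$.
\end{lemma}

\begin{proof}
Put $\bar V_0=e^{\delta\Delta}V_0$, so that $\nabla\bar V_0\in\cB$. The difference $\bar V_0-V_0$ is obtained from $\Delta v_0\in H^{r-2}$ by the multiplier $(1-e^{-\delta|\xi|^2})|\xi|^{-2}\le\min\{\delta,|\xi|^{-2}\}$. It therefore tends to zero in $H^r$ as $\delta\to0$. In particular $V_0$ is $\mc^1$, and $\nabla\bar V_0\to\nabla V_0$ uniformly.

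For $0\le\tau\le1$, the map $\Phi_\tau(y)=y+\tau V_0(y)$ has the bounded differential $(1-\tau)\mathbb I_d+\tau\nabla v_0$. By $(\mathcal A1)$, its eigenvalues are bounded away from zero, so its inverse is uniformly bounded. By Hadamard's theorem, $\Phi_\tau$ is a diffeomorphism of $\R^d$. Then $V=V_0\circ\Phi_\tau^{-1}$ solves the equation, and $\nabla V=(\nabla V_0(\nabla\Phi_\tau)^{-1})\circ\Phi_\tau^{-1}$ is bounded. For small fixed $\delta$, the same construction applies to $\bar V_0$. Differentiating the formula for $\nabla\bar V$ bounds it in $\cB$.
\end{proof}

\section{Euler--Riesz system on a bounded time interval}\label{sec3}

From now on, the hypotheses of Theorem \ref{thm1} or Theorem \ref{thm2} are in force, and $V$ and $\bar V$ are fixed as in Lemma \ref{burgers}. Constants may depend on $v_0$ and on the parameters.

\subsection{Reformulation}
Set
\begin{equation}\label{change}
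T=1+t,\qquad\tau=\frac tT,\qquad y=\frac xT,\qquad n(x,t)=T^{-\frac dm}N(y,\tau),\qquad u(x,t)=y+\frac{U(y,\tau)}T.
\end{equation}
We regard $T=(1-\tau)^{-1}$ as a function of $\tau\in[0,1)$, and a prime denotes $d/d\tau$. With $D=\pa_\tau+U\cdot\nabla_y$ we have
\[
\pa_t+u\cdot\nabla_x=T^{-2}D,\qquad\nabla_x\cdot u=dT^{-1}+T^{-2}\nabla_y\cdot U,\qquad(\pa_t+u\cdot\nabla_x)u=T^{-3}DU.
\]
Thus \eqref{ERn} is equivalent to
\begin{equation}\label{sys}
DN+\frac1mN\nabla\cdot U=0,\qquad DU+\frac a{2m}\nabla N^2=\lambda b\nabla\Lambda^{-\sigma}N^m,
\end{equation}
where $a=c_PT^{2-\frac{2d}m}$ and $b=T^{2-d+\sigma}$, with initial value $(n_0,u_0-y)$. Burgers' equation is invariant under \eqref{change}, and $v=y+V/T$ is its global solution with initial value $v_0$.

If $c_P=1$, put $\nu=a$. If $c_P=0$, put $\nu=b$ and $\beta=0$. In both cases
\[
m\ge2,\qquad 0<\mu\le1,\qquad\beta<\mu,\qquad h:=\frac b\nu=T^\beta,\qquad a+b\le(1+h)\nu.
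\]

We next isolate the part of the force that requires a cancellation. Let $\lambda_0=0$ if $c_P=1$ and $\sigma\ge1$, and let $\lambda_0=\lambda$ otherwise. Write
\[
\lambda\nabla\Lambda^{-\sigma}=\lambda_0\nabla J^{-\sigma}+R.
\]
For $|\xi|\le1$ the symbol of $R$ is $O(|\xi|^{1-\sigma})$, which is square integrable because $\sigma<\min\{d,2\}$. For $|\xi|\ge1$ it is $O(|\xi|^{-1-\sigma})$ if $\lambda_0=\lambda$, and $O(|\xi|^{1-\sigma})$ otherwise. Hence, for every $\ell$,
\begin{equation}\label{R}
\|R\rho\|_{\ell+r-s}\le C\big(\|\rho\|_{L^1}+\|\rho\|_{\ell-(\sigma-1)_+}\big).
\end{equation}
The second equation of \eqref{sys} now reads
\[
DU+\sum_{i=1,2}\kappa_i\nabla G_i^2N^{m_i}=bRN^m,\qquad
\begin{aligned}
(\kappa_1,G_1,m_1)&=\big(\tfrac a{2m},\ \mathrm{Id},\ 2\big),\\
(\kappa_2,G_2,m_2)&=\big(-\lambda_0b,\ J^{-\sigma/2},\ m\big).
\end{aligned}
\]
An index $i$ with $\kappa_i\equiv0$ is always omitted. With this convention, each $G_i$ has order at most $s-r$. Since $T'=T^2$, the definition of $\mu$ gives
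\begin{equation}\label{growth}
\frac{\kappa_i'}{\kappa_i}\le2(1-\mu)T\qquad\text{and}\qquad\sqrt\nu\le T^{1-\mu}.
\end{equation}
If $\lambda_0>0$, then $c_P=1$, $\beta\le0$, and $m>2$. So in all cases we can fix $\eta\in(0,1]$ with $\lambda_0m^2\eta^{m-2}\le\frac12$.

By a \emph{solution} on an interval $I\subset[0,1)$ we mean a distributional solution $(N,U)$ of \eqref{sys} with $N\ge0$ such that, for $Z:=U-\bar V$, the pair $(N,Z)$ is weakly continuous from $I$ to $H^s\times H^r$. We call it \emph{small} if $N\le\eta$.

For any solution, $\nabla U$ is continuous, and it is bounded on compact subintervals of $I$. The Jacobian $j$ of the flow of $U$ satisfies $j'=j\,\nabla\cdot U$, and $Nj^{1/m}$ is constant along the flow. Changing variables along the flow, we get
\begin{equation}\label{Lp}
\|N(\tau)\|_{L^p}\le\|N(\tau_0)\|_{L^p}\exp\Big(C\int_{\tau_0}^\tau\|\nabla U\|_{L^\infty}\Big),\qquad p=2,\infty.
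\end{equation}
In the same way, if $k\ge0$, $q$ is weakly continuous in $H^s$, and $Dq\in L^\infty_{loc}(I;L^2)$, then $\int N^k|q|^2dy$ is locally Lipschitz and
\begin{equation}\label{transport}
\frac d{d\tau}\int N^k|q|^2\,dy=\int N^k\Big(2q\cdot Dq+\Big(1-\frac km\Big)|q|^2\,\nabla\cdot U\Big)dy.
\end{equation}
Here $N^0=1$. Taking $k=0$ and $q=N$ shows that $N\in\mc(I;L^2)$. By interpolation, $N\in\mc(I;H^{\ell})$ for all $\ell<s$.

\subsection{A priori estimates}
\subsubsection{The energy identity}
Let $(N,U)$ be a small solution and $(\bar N,\bar U)$ any solution. The differences $\w N=N-\bar N$ and $\w U=U-\bar U$ satisfy
\begin{equation}\label{diff}
\begin{aligned}
&D\w N+\frac1mN\nabla\cdot\w U=-\w U\cdot\nabla\bar N-\frac1m\w N\nabla\cdot\bar U,\\
&D\w U+\sum_i\kappa_i\nabla G_i^2(N^{m_i}-\bar N^{m_i})=-\w U\cdot\nabla\bar U+bR(N^m-\bar N^m).
\end{aligned}
\end{equation}
Let $M=e^{\delta\Delta}J^r$ with $\delta>0$, or $M=J^{r-s}$. Then $z=M\w U$ and $q_i=MG_i\w N$ are weakly continuous in $H^s$. Applying $MG_i$ and $M$ to \eqref{diff}, we obtain
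\begin{equation}\label{lin}
Dq_i+\frac1mN\nabla\cdot G_iz=f_i,\qquad Dz+\sum_im_i\kappa_iN^{m_i-1}G_i\nabla q_i=g,
\end{equation}
where
\begin{align*}
f_i&=-[MG_i,U]\cdot\nabla\w N-\frac1m[MG_i,N]\nabla\cdot\w U-MG_i\Big(\w U\cdot\nabla\bar N+\frac1m\w N\nabla\cdot\bar U\Big),\\
g&=-[M,U]\cdot\nabla\w U-M(\w U\cdot\nabla\bar U)+bMR(N^m-\bar N^m)\\
&\quad-\sum_im_i\kappa_i\Big([MG_i^2,N^{m_i-1}]\nabla\w N+MG_i^2\big((N^{m_i-1}-\bar N^{m_i-1})\nabla\bar N\big)\Big).
\end{align*}
We define the energy
\[
\cE_M=\|z\|_0^2+m\sum_im_i\kappa_i\int N^{m_i-2}q_i^2\,dy=\|z\|_0^2+a\|q_1\|_0^2-\lambda_0m^2b\int N^{m-2}q_2^2\,dy,
\]
and we let $\dot\cE_M=m\sum_im_i\kappa_i'\int N^{m_i-2}q_i^2\,dy$ be the part of its derivative that comes from the coefficients. If $\lambda_0\le0$, all terms of $\cE_M$ are nonnegative. If $\lambda_0>0$, the last term is at most $\frac a2\|q_1\|_0^2$ in absolute value, since $b\le a$, $\|q_2\|_0\le\|q_1\|_0$, and $N\le\eta$. In all cases, therefore,
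\begin{equation}\label{coercive}
c\big(\|z\|_0^2+\nu\|M\w N\|_{s-r}^2\big)\le\cE_M\le C(1+h)\big(\|z\|_0^2+\nu\|M\w N\|_{s-r}^2\big).
\end{equation}

\begin{lemma}\label{energy}
If $f_i,g\in L^\infty_{loc}(I;L^2)$, then $\cE_M$ is locally Lipschitz and
\[
\begin{aligned}
|\cE_M'-\dot\cE_M|&\le C\|z\|_0\big(\|g\|_0+\|\nabla U\|_{L^\infty}\|z\|_0\big)\\
&\quad+C(1+h)\nu\sum_i\|q_i\|_0\big(\|f_i\|_0+\|\nabla U\|_{L^\infty}\|q_i\|_0+\|\nabla N\|_{L^\infty}\|z\|_0\big).
\end{aligned}
\]
\end{lemma}

\begin{proof}
By \eqref{transport}, \eqref{lin}, and an integration by parts,
\begin{align*}
\frac12\frac d{d\tau}\|z\|_0^2&=-\sum_im_i\kappa_i\la z,N^{m_i-1}G_i\nabla q_i\ra+\la z,g\ra+\frac12\int|z|^2\,\nabla\cdot U\,dy,\\
\frac m2\frac d{d\tau}\int N^{m_i-2}q_i^2\,dy&=\la z,G_i\nabla(N^{m_i-1}q_i)\ra+\int N^{m_i-2}\Big(mq_if_i+\frac{m-m_i+2}2\,q_i^2\,\nabla\cdot U\Big)dy.
\end{align*}
Multiply the second identity by $m_i\kappa_i$, sum over $i$, and add the first. The leading terms combine into
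\[
\sum_im_i\kappa_i\la z,[G_i\nabla,N^{m_i-1}]q_i\ra.
\]
Since $m_i\ge2$ and $N\le1$, Lemma \ref{comm}(i) bounds the norm of each commutator by $C\|\nabla N\|_{L^\infty}$. It remains to note that $|\kappa_i|\le C(1+h)\nu$.
\end{proof}

\subsubsection{$H^s\times H^r$ estimates}
For a solution on an interval starting at $\tau_0$, set
\[
X^2=\|Z\|_r^2+\nu\|N\|_s^2,\qquad L=(1+h)\big(1+\|\nabla Z\|_{L^\infty}+\sqrt\nu\,\|N\|_*\big),\qquad\cL(\tau)=\int_{\tau_0}^\tau L.
\]
Note that $\|\nabla U\|_{L^\infty}\le CL$.

\begin{proposition}\label{tame}
A small solution on $I=[\tau_0,\tau_1]$ satisfies $(N,Z)\in\mc(I;H^s\times H^r)$ and
\begin{equation}\label{high}
X(\tau)\le C\big(1+h(\tau_0)\big)X(\tau_0)\,T(\tau)^{1-\mu}e^{C\cL(\tau)},
\end{equation}
where $C$ is independent of $I$ and of the solution.
\end{proposition}

\begin{proof}
We take $(\bar N,\bar U)=(0,\bar V)$ and $M=e^{\delta\Delta}J^r$. In the commutators we split $U=\bar V+Z$. By \eqref{KPM} and Lemma \ref{comm}(ii), uniformly in $\delta$,
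\begin{align*}
\|f_i\|_0&\le C(1+\|\nabla Z\|_{L^\infty})\|N\|_s+C\|\nabla N\|_{L^\infty}\|Z\|_r,\\
\|g\|_0&\le C(1+\|\nabla Z\|_{L^\infty})\|Z\|_r+C(a+b)\|N\|_*\|N\|_s.
\end{align*}
For the second bound we also used \eqref{R}, the inequality $\|N^m\|_{L^1}\le\|N\|_0^2$, and
\[
\|N^m\|_{s-(\sigma-1)_+}\le C\|N\|_{L^\infty}\|N\|_s,\qquad\|N^{m-1}\|_{r-\sigma}\le C\|N\|_s\quad(\text{if }\lambda_0\ne0).
\]
These follow from \eqref{power}, since $N\le1$ and either $m$ is an integer or $r=s<m+\sigma-\frac12$. As $\|z\|_0\le X$ and $\sqrt\nu\|q_i\|_0\le X$, Lemma \ref{energy} gives $|\cE_M'-\dot\cE_M|\le CLX^2$. We integrate this in time and let $\delta\to0$ by dominated convergence. We find that $\cE:=\cE_{J^r}$ is Lipschitz on $I$ and, by \eqref{coercive},
\[
\cE'\le\dot\cE+CL\cE.
\]
If $\lambda_0\le0$, then \eqref{growth} gives $\dot\cE\le2(1-\mu)T\cE$. If $\lambda_0>0$, then $b=ah$, where $h$ is positive and nonincreasing with $h(0)=1$. In this case
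\[
\dot\cE=\frac{a'}a\big(\cE-\|z\|_0^2\big)+\lambda_0m^2a|h'|\int N^{m-2}q_2^2\,dy\le\big(2(1-\mu)T+|h'|\big)\cE,\qquad\int_0^1|h'|\le1.
\]
Since $\int_0^\tau T=\log T$, Gr\"onwall's inequality and \eqref{coercive} yield \eqref{high}.

For the continuity, note that $\cE=\|Z\|_r^2+4|\lambda|b\|N\|_s^2$ if $c_P=0$. If $c_P=1$, then $\cE$ differs from $\|Z\|_r^2+a\|N\|_s^2$ by a continuous function, because $N\in\mc(I;H^{s-\sigma/2}\cap L^\infty)$. In either case a positive combination of $\|Z\|_r^2$ and $\|N\|_s^2$ is continuous. Both are lower semicontinuous by weak continuity, so both are continuous. Weak continuity and continuity of the norms imply strong continuity.
\end{proof}

\subsection{Local-in-time existence and uniqueness}

\begin{proposition}\label{local}
\begin{enumerate}
\item[(i)] Let $\tau_1<1$ and $K_1>0$. There is $\tau_2>0$ with the following property. For any data at a time $\tau_0\le\tau_1$ with $0\le N\le\frac\eta2$ and $\|N\|_s+\|Z\|_r\le K_1$, there is a small solution on $[\tau_0,\tau_0+\tau_2]$.
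\item[(ii)] Two solutions on $[\tau_0,\tau_1]$ with the same value at $\tau_0$ coincide if one of them is small.
\end{enumerate}
\end{proposition}

\begin{proof}
\noindent$\bullet$ (Existence) We project only the velocity equation, as is customary for compressible viscous flows \cite{FNP01}, and we truncate $\bar V$ as in \cite{BDDN21}. Let $\Pi_k$ be the Fourier projection onto $\{|\xi|\le k\}$. Let $\bar V_k=\chi(y/k)\bar V$, where $\chi\in\mc_c^\infty$ equals $1$ near the origin. Since $|\bar V|\le C(1+|y|)$, the gradients $\nabla\bar V_k$ are bounded in $\cB$ uniformly in $k\ge1$. With $U=\bar V_k+Z$, consider
\begin{equation}\label{galerkin}
\begin{aligned}
&DN+\frac1mN\nabla\cdot U=0,\\
&\pa_\tau Z+\Pi_k\Big(U\cdot\nabla Z+Z\cdot\nabla\bar V_k+\frac a{2m}\nabla N^2-\lambda b\nabla\Lambda^{-\sigma}N^m\Big)=0,
\end{aligned}
\end{equation}
with data $(N(\tau_0),\Pi_kZ(\tau_0))$. We work on $[\tau_0,\frac{1+\tau_1}2]$, where $b$, $\nu$, and $h$ are bounded above and below.

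If $Z$ ranges over a bounded set of continuous $\Pi_kL^2$-valued functions, then $U$ is bounded in $\cB$. The first equation is then solved along the flow, and its solution $N\ge0$ is bounded in $H^s$. By the first line of \eqref{diff} and \eqref{transport}, the map $Z\mapsto N$ is Lipschitz for the norm of $L^\infty_\tau L^2$. On such $N$, the maps $N\mapsto N^2$ and $N\mapsto N^m$ are Lipschitz from $L^2$ to $L^1$. Moreover, $\Pi_k\nabla$ and $\Pi_k\nabla\Lambda^{-\sigma}$ map $L^1$ to $L^2$. Hence Picard iteration solves \eqref{galerkin}, and the solution $(N_k,Z_k)$ continues as long as $\|Z_k\|_0$ stays bounded.

The pair $(N_k,Z_k)$ satisfies \eqref{diff} with $(\bar N,\bar U)=(0,\bar V_k)$, up to a term in the second equation with Fourier support in $\{|\xi|\ge k\}$. That term drops out in the pairing with $z=\Pi_kz$. Thus \eqref{Lp} and \eqref{high} hold uniformly in $k$ as long as $N_k\le\eta$. Since $L\le C(1+X)$ on our interval, they give
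\[
\cL(\tau)\le C(\tau-\tau_0)\big(1+K_1e^{C\cL(\tau)}\big),\qquad\|N_k(\tau)\|_{L^\infty}\le\frac\eta2e^{C\cL(\tau)}.
\]
By continuity, there is $\tau_2>0$, depending only on $\tau_1$ and $K_1$, such that on $[\tau_0,\tau_0+\tau_2]$ the solutions exist, satisfy $N_k\le\eta$, and are uniformly bounded in $H^s\times H^r$.

Let $\hat\varphi\in\mc_c^\infty$, so that $\Pi_k\varphi=\varphi$ for large $k$. By \eqref{galerkin}, the functions $\la N_k,\varphi\ra$ and $\la Z_k,\varphi\ra$ are then uniformly Lipschitz in $\tau$. By the Arzel\`a--Ascoli theorem, a subsequence converges weakly in $H^s\times H^r$ at every time to a weakly continuous pair $(N,Z)$. At every time the convergence also holds in $\mc^1_{loc}$, and $N_k^m\rightharpoonup N^m$ in $L^2$. Since $\nabla\Lambda^{-\sigma}\varphi\in L^2$, dominated convergence lets us pass to the limit in \eqref{galerkin} tested against $\varphi$. Such $\varphi$ are dense in the Schwartz space and $\bar V$ solves Burgers' equation, so $(N,\bar V+Z)$ is a small solution.

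\smallskip
\noindent$\bullet$ (Uniqueness) Let $(N,U)$ be the small solution and $(\bar N,\bar U)$ the other one. Here constants may depend on both. Take $M=J^{r-s}$ and put $Y=\|\w U\|_{r-s}+\|\w N\|_0$. We claim that $\|f_i\|_0+\|g\|_0\le CY$.

The operators $MG_i$ and $MG_i^2$ have the form $J^{-\alpha}$ with $\alpha\ge0$. So they are bounded on $L^2$, and their commutators are controlled by Lemma \ref{comm}(i). The first two terms of $g$ are controlled by Lemma \ref{comm}(ii) with $\ell=r-s$, since $U,\bar U\in\bar V+H^r$. For the remaining terms we use \eqref{R} with $\ell=0$ and
\[
\|N^m-\bar N^m\|_{L^1\cap L^2}+\|N^{m_i-1}-\bar N^{m_i-1}\|_0\le C\|\w N\|_0,
\]
which holds because $m,m_i\ge2$. This proves the claim. Lemma \ref{energy} and \eqref{coercive} now give $\cE_M'\le CY^2\le C\cE_M$. Since $\cE_M(\tau_0)=0$, we conclude that $Y\equiv0$.
\end{proof}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}
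We now take $\tau_0=0$. By Proposition \ref{local}, data with $0\le N(0)\le\frac\eta2$ generate a maximal small solution on some interval $[0,\tau^*)$. By \eqref{high} and Proposition \ref{local},
\begin{equation}\label{criterion}
\tau^*=1\quad\text{if $\cL$ is bounded and $N\le\tfrac\eta2$ on }[0,\tau^*).
\end{equation}
The conditions $\mu>0$ and $\beta<\mu$ enter through the integral
\begin{equation}\label{integrable}
\int_0^1(1+h)T^{1-\mu}\,d\tau=\frac1\mu+\frac1{\mu-\beta}<\infty.
\end{equation}

\noindent$\bullet$ (The Burgers flow) Consider first the data $(0,V_0)$. Then $N\equiv0$, so $U$ is constant along its characteristics, and therefore $U=V$. Thus $L\le C(1+h)$ by Lemma \ref{burgers}, and $\cL$ is bounded by \eqref{integrable}. From \eqref{criterion} and Proposition \ref{tame} we get
\begin{equation}\label{V}
V-\bar V\in\mc([0,1);H^r),\qquad\|V-\bar V\|_r\le CT^{1-\mu}.
\end{equation}

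\noindent$\bullet$ (Global-in-time existence) Consider next the data $(n_0,u_0-y)$, and let constants depend also on $K$. By \eqref{interp} we have $\|n_0\|_{L^\infty}\le C\e^\theta\le\frac\eta2$ for small $\e$. Put $W=U-V$. On $[0,\tau^*)$, the estimates \eqref{high} and \eqref{V} give
\begin{equation}\label{top}
\|W\|_r+\sqrt\nu\|N\|_s\le CT^{1-\mu}e^{C\cL}.
\end{equation}
To find a small quantity we turn to $L^2$. We have
\[
DW=-W\cdot\nabla V-\frac amN\nabla N+\lambda b\nabla\Lambda^{-\sigma}N^m
\]
and $\|\nabla\Lambda^{-\sigma}N^m\|_0\le C(\|N^m\|_{L^1}+\|N^m\|_1)\le C\|N\|_*\|N\|_0$. Hence \eqref{transport} yields
\[
\frac d{d\tau}\|W\|_0^2\le CL\|W\|_0\big(\|W\|_0+\sqrt\nu\|N\|_0\big).
\]
By \eqref{growth} and \eqref{Lp}, $\sqrt\nu\|N\|_0\le\e T^{1-\mu}e^{C\cL}$, and the right-hand side is nondecreasing in $\tau$. Gr\"onwall's inequality thus gives
\begin{equation}\label{low}
\|W\|_0+\sqrt\nu\|N\|_0\le C\e\,T^{1-\mu}e^{C\cL}.
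\end{equation}
We interpolate between \eqref{top} and \eqref{low} by \eqref{interp}, and use $\|\nabla Z\|_{L^\infty}\le\|\nabla W\|_{L^\infty}+C$. The result is
\[
L\le C(1+h)T^{1-\mu}\big(1+\e^\theta e^{C\cL}\big).
\]
By \eqref{integrable}, there is a constant $C_0$, independent of $\e$ and $\tau^*$, such that
\[
\cL\le C_0\big(1+\e^\theta e^{C_0\cL}\big)\qquad\text{on }[0,\tau^*).
\]
If $\e^\theta e^{2C_0^2}<1$, then the continuous function $\cL$, which starts from $0$, never reaches $2C_0$. By \eqref{Lp} it follows that $\|N\|_{L^\infty}\le C\e^\theta\le\frac\eta2$ for small $\e$. So $\tau^*=1$ by \eqref{criterion}. Proposition \ref{tame}, \eqref{V}, and \eqref{top} now give
\[
(N,W)\in\mc([0,1);H^s\times H^r),\qquad\|W\|_r+\sqrt\nu\|N\|_s\le CT^{1-\mu}.
\]

\noindent$\bullet$ (Temporal decay) By \eqref{change}, we obtain a solution of \eqref{ERn} with $n\in\mc(\R_+;H^s)$ and $u-v\in\mc(\R_+;H^r)$. By scaling,
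\begin{align*}
\|(u-v)(t)\|_{\dot H^\ell}&=T^{\frac d2-\ell-1}\|W(\tau)\|_{\dot H^\ell}\le CT^{\frac d2-\ell-\mu},&&0\le\ell\le r,\\
\|n(t)\|_{\dot H^\ell}&=T^{\frac d2-\ell-\frac dm}\|N(\tau)\|_{\dot H^\ell}\le CT^{\frac d2-\ell-\mu}\,T^{1-\frac dm}\nu^{-\frac12},&&0\le\ell\le s.
\end{align*}
The factor $T^{1-\frac dm}\nu^{-\frac12}$ equals $T^{-\frac\sigma2}$ if $c_P=0$, and $1$ if $c_P=1$. These are the stated rates.

\smallskip
\noindent$\bullet$ (Uniqueness) Take any other solution of \eqref{ERn} in the stated class with the same data. Its density stays nonnegative along characteristics. By \eqref{change} and \eqref{V}, it defines a solution of \eqref{sys} on $[0,1)$. By Proposition \ref{local}(ii), it coincides with the small solution constructed above. \qed

\begin{remark}\label{counter}
Some restriction on $\gamma$ is necessary in Theorem \ref{thm2}. Let $c_P=1$, $\gamma=3$, $\lambda\ne0$, $d\ge2$, $1<\sigma<2$, and $u_0=v_0=x$, so that $m=1$ and $V=0$. Let $n_0$ be a small positive multiple of $\la x\ra^{-k}$ with $\frac d2<k<\frac d2+\sigma-1$. Then $n_0\in H^s$. Since $\hat n_0$ is comparable to $|\xi|^{k-d}$ near the origin, $\nabla\Lambda^{-\sigma}n_0\notin L^2$.

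Suppose that \eqref{sys} has a solution with $N,U\in\mc([0,\tau_1];H^s)$ for some $\tau_1>0$. The second equation gives $\int_0^{\tau_1}b\,\nabla\Lambda^{-\sigma}N\,d\tau\in L^2$. The first gives $N(\tau)-n_0=-\nabla\cdot\int_0^\tau NU$, so $\nabla\Lambda^{-\sigma}(N(\tau)-n_0)$ is bounded in $L^2$. Together these force $\nabla\Lambda^{-\sigma}n_0\in L^2$, a contradiction.
\end{remark}

\end{document}
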